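# Universality of the S-functional calculus by averaging over ±J

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo, Gantner, Kimsey and Sabadini proved that the $S$-functional calculus is well defined for bounded operators on two-sided Banach modules over a large class of real algebras. We give a short proof in the same generality. The defining integral is unchanged when the imaginary unit $J$ is replaced by $-J$, and the average of the two integrals does not contain $J$. What remains is an ordinary complex contour integral. No theorem of slice hyperholomorphic function theory is used.

## 1. Previous proofs and what is new

The main result of [1], called there the *universality property*, is the construction of the $S$-functional calculus over a general algebra $\mathcal F$. It says that the left and right integrals defining $f(A)$ depend neither on the contour nor on the imaginary unit (Theorem 3.22), agree for intrinsic functions (Theorem 3.23), and take the expected values on polynomials (Theorem 3.18).

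Two kinds of proof are known.

**Through slice function theory.** The proof in [1] follows the quaternionic one in [2]. It establishes the representation formula, then the slice Cauchy formulas on bounded and unbounded domains. It changes the imaginary unit by a double integral over nested contours in two different planes. Agreement of the left and right calculi comes from a slice version of Runge's theorem. The double-integral argument is still used for related calculi, for example in [3].

**Through the Riesz–Dunford calculus.** For quaternionic operators and intrinsic functions, Gantner [4] identified the $S$-functional calculus with a Riesz–Dunford calculus. Mantovani and Schlosser [5] use this approach for intrinsic functions of Clifford operators. Benabdi and Barraa [6] treat general quaternionic functions by splitting them into four intrinsic ones.

The simplest approach I know, and the closest to this note, is Vasilescu's [7, 8]. For quaternionic and Clifford operators, he defines a calculus by integrating stem functions against the complex resolvent, and shows that it is equivalent to the $S$-functional calculus. He passes between the two theories using the spectral idempotents $(1\mp iJ)/2$ of the complexified algebra and an isomorphism of function spaces given by a Cauchy-type transform.

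**What is new.** The contribution is the averaging proof of the Lemma in Section 3, which I have not found in the literature. It evaluates the defining integral directly, using one change of sign and the identity

$$
(a+bJ)(c+Jd)+(a-bJ)(c-Jd)=2(ac-bd). \tag{1}
$$

This identity holds in every associative ring in which $J^2=-1$. The steps of [1] are replaced as follows.

| Step | In [1] | Here |
|---|---|---|
| Independence of $J$ | Representation formula, two slice Cauchy formulas, a kernel identity, a double integral | Identity (1) |
| Independence of the contour | Slice holomorphy of the $S$-resolvents, slice Cauchy theorem | Classical Cauchy theorem |
| Left equals right | Slice Runge theorem | Complex scalars are central |
| Polynomials | Two operator series identities | Neumann series |

Compared with the second approach, the proof needs no idempotents, no Cauchy transform and no splitting into intrinsic functions. It uses no theorem about the Riesz–Dunford calculus, and it treats all the algebras of [1] at once.

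The other ingredients are known. Formula (3) below is Vasilescu's in the quaternionic and Clifford cases. The description of the spectrum in a real algebra is classical and is attributed to Kaplansky in [7]. Stem functions, and the comparison of $J$ with $-J$ to recover their components, are standard [9]. Here that comparison is applied to the integral itself.

## 2. Definitions and statement

**Scalars.** As in [1], $\mathcal F\neq\{0\}$ is a finite-dimensional associative unital real algebra with an anti-involution $a\mapsto\bar a$ fixing $\mathbb R$. The scalar part of $a\bar a$ is assumed to be the square of a norm, and

$$
\mathbb S=\{J\in\mathcal F: J^2=-1,\ J\bar J\in\mathbb R\}
$$

is assumed nonempty. Clearly $\mathbb S=-\mathbb S$. Also $\bar J=-J$ for $J\in\mathbb S$: from $J\bar J=t>0$ we get $\bar J=-tJ$, and $\bar J^2=-1$ forces $t=1$. In a Clifford algebra one may instead take $\mathbb S$ to be the sphere of unit vectors, as in [1, Section 4]. Nothing below changes.

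For $z=u+iv\in\mathbb C$ and $J\in\mathbb S$, put

$$
z_J=u+Jv,\qquad \mathbb C_J=\{z_J:z\in\mathbb C\}.
$$

For $D\subset\mathbb C$ symmetric about the real axis, put

$$
[D]=\{z_J: z\in D,\ J\in\mathbb S\}.
$$

These are the *axially symmetric* sets. The element $s=z_J$ determines $2u=s+\bar s$ and $u^2+v^2=s\bar s=|s|^2$. Hence $[D]\cap\mathbb C_J=\{z_J:z\in D\}$.

A *bounded slice Cauchy domain* is a set $U=[D]$ with $D$ a symmetric bounded Cauchy domain. Thus $D$ is open and $\partial D$ consists of finitely many disjoint piecewise $C^1$ Jordan curves. They are oriented so that $\partial D$ has winding number $1$ on $D$ and $0$ outside its closure. The contour $\partial(U\cap\mathbb C_J)$ is the image of $\partial D$ under $z\mapsto z_J$, and $ds_J=ds\,(-J)$.

**Operators.** Let $\mathcal B\neq\{0\}$ be a unital real Banach algebra with a unital homomorphism $\mathcal F\to\mathcal B$, which we omit from the notation. The setting of [1] is the case where $\mathcal B=\mathcal B(\mathcal Y)$ is the algebra of bounded operators on a two-sided Banach $\mathcal F$-module, and the homomorphism is $a\mapsto a\mathcal I$.

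Let $\mathcal B_{\mathbb C}=\mathcal B\oplus i\mathcal B$ be the usual complexification. It is a complex Banach algebra, so $i$ commutes with everything. Conjugation $a+ib\mapsto a-ib$ is a real algebra automorphism. We write $\operatorname{Re}(a+ib)=a$, and $\sigma(A)$ for the ordinary spectrum of $A$ in $\mathcal B_{\mathbb C}$.

For $A\in\mathcal B$ and $s=u+Jv$, put

$$
Q=A^2-2uA+u^2+v^2 .
$$

The *$S$-spectrum* $\sigma_S(A)$ is the set of $s\in[\mathbb C]$ for which $Q$ is not invertible in $\mathcal B$. For the other $s$, the *$S$-resolvents* are

$$
S_L^{-1}(s,A)=Q^{-1}(\bar s-A),\qquad S_R^{-1}(s,A)=(\bar s-A)Q^{-1}.
$$

**Functions.** A *left*, respectively *right*, *slice function* on $[\Omega]$ is a function of the form

$$
f(z_J)=f_0(z)+Jf_1(z),\qquad\text{respectively}\qquad f(z_J)=f_0(z)+f_1(z)J,
$$

for all $z\in\Omega$ and $J\in\mathbb S$, where $f_0$ is even and $f_1$ is odd in $v$. The values may lie in $\mathcal F$ or in $\mathcal B$. The *stem* of $f$ is $\hat f=f_0+if_1$, viewed in $\mathcal B_{\mathbb C}$.

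The function $f$ is *slice hyperholomorphic* if $\Omega$ is open and $f_0,f_1$ are $C^1$ solutions of the Cauchy–Riemann equations, so that $\hat f$ is holomorphic. It is *intrinsic* if $f_0$ and $f_1$ are real-valued.

**Theorem** ([1, Theorems 3.18, 3.22 and 3.23]). *Let $A\in\mathcal B$, and let $f$ be left, respectively right, slice hyperholomorphic on $[\Omega]$. Let $U=[D]\supset\sigma_S(A)$ be a bounded slice Cauchy domain with $D\cup\partial D\subset\Omega$, and let $J\in\mathbb S$. Define $f(A)$ to be*

$$
\frac1{2\pi}\int_{\partial(U\cap\mathbb C_J)}S_L^{-1}(s,A)\,ds_J\,f(s),
\quad\text{respectively}\quad
\frac1{2\pi}\int_{\partial(U\cap\mathbb C_J)}f(s)\,ds_J\,S_R^{-1}(s,A).
$$

*Then:*

* **(a)** *$f(A)$ depends neither on $J$ nor on $U$.*
* **(b)** *If $f$ is intrinsic, the two definitions agree.*
* **(c)** *For $a_m\in\mathcal F$, the left polynomial $\sum s^ma_m$ gives $\sum A^ma_m$, and the right polynomial $\sum a_ms^m$ gives $\sum a_mA^m$.*

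## 3. The proof

We use two textbook facts.

* **Resolvent.** The spectrum $\sigma(A)$ is compact. The function $(z-A)^{-1}$ is holomorphic outside it, and equals $\sum_{n\ge0}A^nz^{-n-1}$ for large $|z|$ [10, Chapter 10].
* **Cauchy's theorem.** Let $H$ be holomorphic on an open set $V\subset\mathbb C$, with values in a complex Banach space. Its integral vanishes over every cycle in $V$ that has winding number $0$ about all points outside $V$ [10, Theorem 3.31].

**Lemma.** *Let $U=[D]$ be a bounded slice Cauchy domain. Let $g$ be a right and $h$ a left slice function on $[\partial D]$, with continuous stems. Then, for every $J\in\mathbb S$,*

$$
\int_{\partial(U\cap\mathbb C_J)}g(s)\,ds_J\,h(s)=\operatorname{Re}\int_{\partial D}\hat g(z)\,\hat h(z)\,\frac{dz}{i}.
$$

*Proof.* Call the left side $\Lambda(J)$. Since $\mathbb C_{-J}=\mathbb C_J$, the integrals $\Lambda(J)$ and $\Lambda(-J)$ involve the same functions on the same curves. The orientations are opposite, because $z_{-J}=(\bar z)_J$ and reflection reverses the orientation of $\partial D$. Also $ds_{-J}=-ds_J$. The two signs cancel, so

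$$
\Lambda(-J)=\Lambda(J).
$$

Now parametrize by $s=u\pm Jv$, where $u+iv$ runs through $\partial D$. Then

$$
ds_{\pm J}\,h(s)=(dv\mp J\,du)(h_0\pm Jh_1)=\alpha\pm J\beta,
$$

with $\alpha=h_0\,dv+h_1\,du$ and $\beta=h_1\,dv-h_0\,du$. Hence

$$
\Lambda(\pm J)=\int_{\partial D}(g_0\pm g_1J)(\alpha\pm J\beta).
$$

Averaging these two equal quantities and using (1) gives

$$
\Lambda(J)=\int_{\partial D}(g_0\alpha-g_1\beta)=\operatorname{Re}\int_{\partial D}(g_0+ig_1)(\alpha+i\beta).
$$

Finally, $\alpha+i\beta=\hat h\,(dv-i\,du)=\hat h\,dz/i$. ∎

*Proof of the Theorem.* For $z=u+iv$ we have $Q=(z-A)(\bar z-A)$ in $\mathcal B_{\mathbb C}$. The two factors commute and are conjugates of each other. So $z-A$ is invertible exactly when $Q$ is. In that case $Q^{-1}$ is fixed by conjugation and lies in $\mathcal B$. Therefore

$$
\sigma_S(A)=[\sigma(A)]. \tag{2}
$$

For $z\notin\sigma(A)$, put $r_0=Q^{-1}(u-A)$ and $r_1=-vQ^{-1}$. Since $Q^{-1}$ commutes with $A$, the definitions give

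$$
S_L^{-1}(z_J,A)=r_0+r_1J,\qquad S_R^{-1}(z_J,A)=r_0+Jr_1 .
$$

These are a right and a left slice function with the same stem,

$$
r_0+ir_1=Q^{-1}(\bar z-A)=(z-A)^{-1}.
$$

By the Lemma, the left and right definitions of $f(A)$ equal, respectively,

$$
\operatorname{Re}\left(\frac1{2\pi i}\int_{\partial D}(z-A)^{-1}\hat f(z)\,dz\right)
\quad\text{and}\quad
\operatorname{Re}\left(\frac1{2\pi i}\int_{\partial D}\hat f(z)(z-A)^{-1}\,dz\right). \tag{3}
$$

(a) The unit $J$ does not occur in (3). If $[D']$ is another choice of $U$, the cycle $\partial D-\partial D'$ has winding number $0$ on $\sigma(A)$ and outside $\Omega$. The integrands are holomorphic on $\Omega\setminus\sigma(A)$, so by Cauchy's theorem $D$ and $D'$ give the same value.

(b) If $f$ is intrinsic, then $\hat f(z)$ is a complex number. The two integrands in (3) are therefore equal.

(c) Both polynomials have stem $\sum z^ma_m$. By (a), we may take $D$ to be a large disc. Integrating the Neumann series term by term gives $\frac1{2\pi i}\int_{\partial D}z^m(z-A)^{-1}dz=A^m$, and (c) follows from (3). ∎

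**Remarks.**

1. Independence of $J$ used only continuity. The Lemma gives it for every slice kernel and slice function with continuous stems, whether or not they are holomorphic.

2. Part (a) holds with the same proof if $f$ takes values in a left, respectively right, Banach $\mathcal B$-module. Indeed, the values of $f$ only ever stand at the right, respectively left, end of a product.

3. A domain $U$ as in the Theorem exists whenever $\sigma_S(A)\subset[\Omega]$. Tile $\mathbb C$, symmetrically about $\mathbb R$, by closed regular hexagons of diameter less than $\operatorname{dist}(\sigma(A),\mathbb C\setminus\Omega)$. Let $D$ be the interior of the union of the tiles that meet $\sigma(A)$. Each vertex lies on zero or two boundary edges, so $\partial D$ is a finite union of disjoint polygons.

## 4. The further properties of the calculus

The proof of the main theorem is complete. This section shows that (2) and (3) also give, for every $\mathcal F$, the properties proved for Clifford operators in [1, Section 5].

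Only here do we use the classical Riesz–Dunford calculus

$$
\Phi(A)=\frac1{2\pi i}\int_{\partial D}\Phi(z)(z-A)^{-1}dz
$$

for complex-valued $\Phi$ holomorphic near $\sigma(A)$. We need the following facts [10, Theorems 10.13 and 10.27–10.29].

* The spectrum is nonempty, and $\max_{z\in\sigma(A)}|z|=\lim_m\|A^m\|^{1/m}$.
* The map $\Phi\mapsto\Phi(A)$ is a unital algebra homomorphism.
* $\sigma(\Phi(A))=\Phi(\sigma(A))$.
* $\Psi(\Phi(A))=(\Psi\circ\Phi)(A)$ for $\Psi$ holomorphic near $\Phi(\sigma(A))$.

**Corollary.** *Let $A\in\mathcal B$, and let $\varphi$ be intrinsic and slice hyperholomorphic near $\sigma_S(A)$. Let $f$ be an $\mathcal F$-valued left or right slice hyperholomorphic function.*

1. *$\sigma_S(A)$ is a nonempty compact subset of $\mathcal F$, and $\max_{s\in\sigma_S(A)}|s|=\lim_m\|A^m\|^{1/m}\le\|A\|$.*
2. *$\sigma_S(\varphi(A))=\varphi(\sigma_S(A))$.*
3. *If $f$ is defined near $\sigma_S(A)$, then $(\varphi f)(A)=\varphi(A)f(A)$ in the left case, and $(f\varphi)(A)=f(A)\varphi(A)$ in the right case.*
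4. *If $f$ is defined near $\sigma_S(\varphi(A))$, then $(f\circ\varphi)(A)=f(\varphi(A))$.*

*Proof.* The set $\mathbb S$ is a closed subset of the unit sphere of $\mathcal F$. By (2), $\sigma_S(A)$ is the image of the nonempty compact set $\sigma(A)\times\mathbb S$ under $(z,J)\mapsto z_J$. Since $|z_J|=|z|$, part 1 follows.

Next, the symbol $\operatorname{Re}$ in (3) can be dropped. Each integrand $H$ satisfies $H(\bar z)=\overline{H(z)}$, and reflection reverses $\partial D$. So the conjugate of $\frac1{2\pi i}\int_{\partial D}H\,dz$ is

$$
-\frac1{2\pi i}\int_{\partial D}H(\bar z)\,d\bar z=\frac1{2\pi i}\int_{\partial D}H(z)\,dz .
$$

In particular, with $\Phi=\hat\varphi$, we have $\varphi(A)=\Phi(A)$. Since $\varphi(z_J)=\Phi(z)_J$, formula (2) gives part 2:

$$
\sigma_S(\varphi(A))=[\sigma(\Phi(A))]=[\Phi(\sigma(A))]=\varphi(\sigma_S(A)).
$$

Choose a real basis $(e_k)$ of $\mathcal F$ and write $\hat f=\sum_kF_ke_k$ with $F_k$ complex-valued and holomorphic. By (3),

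$$
f(A)=\sum_kF_k(A)\,e_k\quad\text{(left case)},\qquad f(A)=\sum_ke_k\,F_k(A)\quad\text{(right case)}.
$$

The product in part 3 has stem $\sum_k(\Phi F_k)e_k$, and $f\circ\varphi$ has stem $\sum_k(F_k\circ\Phi)e_k$. Parts 3 and 4 now follow from the classical product and composition rules, applied to each $F_k$. ∎

If $\varphi$ has no zero on $\sigma_S(A)$, part 3 gives $\varphi(A)^{-1}=(1/\varphi)(A)$. If $\varphi$ takes only the values $0$ and $1$, it shows that $\varphi(A)$ is a projection commuting with $A$. These are the Riesz projectors of [1, Theorem 5.4].

## References

[1] F. Colombo, J. Gantner, D. P. Kimsey, I. Sabadini, *Universality property of the S-functional calculus, noncommuting matrix variables and Clifford operators*, arXiv:2112.05204 (2021).

[2] F. Colombo, J. Gantner, D. P. Kimsey, *Spectral Theory on the S-Spectrum for Quaternionic Operators*, Operator Theory: Advances and Applications 270, Birkhäuser, 2018.

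[3] F. Colombo, A. De Martino, S. Pinton, *Functions and operators of the polyharmonic and polyanalytic Clifford fine structures on the S-spectrum*, arXiv:2501.14716 (2025).

[4] J. Gantner, *Operator theory on one-sided quaternionic linear spaces: intrinsic S-functional calculus and spectral operators*, arXiv:1803.10524 (2018).

[5] F. Mantovani, P. Schlosser, *Spectral projectors of bisectorial Clifford operators and applications to the generalized gradient*, arXiv:2609.26382 (2026).

[6] E. H. Benabdi, M. Barraa, *A new approach to the S-functional calculus*, arXiv:2005.10136 (2020).

[7] F.-H. Vasilescu, *Spectrum and analytic functional calculus in real and quaternionic frameworks*, arXiv:2003.05263 (2020).

[8] F.-H. Vasilescu, *Spectrum and analytic functional calculus for Clifford operators via stem functions*, arXiv:2008.07161 (2020).

[9] R. Ghiloni, A. Perotti, *Slice regular functions on real alternative algebras*, Adv. Math. 226 (2011), 1662–1691.

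[10] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
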